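\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Spheres in Spaces of Geodesic Triangulations of Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's theorem that, for every $n>0$, some triangulated planar polygon has a space of geodesic triangulations with non-trivial $n$-th homotopy group. The polygon is a stack of translates of one lattice octagon. Its space of geodesic triangulations retracts onto an $n$-sphere, which is parametrized by explicit quadratic polynomials.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a new proof that the space of geodesic triangulations of a non-convex polygon can have non-trivial homotopy in any prescribed dimension. The result is due to Luo \cite{luo}, and it settled a problem from \cite{chhs}.

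Let $\Omega$ be a simple polygon in the plane, and let $T$ be a triangulated disk whose boundary vertices are identified, in cyclic order, with the vertices of $\Omega$. A \textit{geodesic triangulation} of $\Omega$ of type $T$ is a straight-line embedding of the $1$-skeleton of $T$ in $\Omega$ with the boundary vertices in their given positions. As in \cite{ho,luo}, we identify it with the corresponding homeomorphism $|T|\to\Omega$ that is affine on each face. The geodesic triangulations form a space $X(\Omega,T)$, topologized by the positions of the interior vertices. We prove the following.

\begin{theorem}[Luo \cite{luo}]\label{main}
For every integer $n>0$ there are a simple polygon $\Omega$ and a triangulation $T$ of $\Omega$ with $\pi_n(X(\Omega,T))\neq 0$.
\end{theorem}

Our example is a lattice polygon with $4n+12$ sides, and its triangulation has $3n+5$ interior vertices.

The earlier results on $X(\Omega,T)$ mostly point in the opposite direction. When $\Omega$ is a triangle, the space is path-connected by Cairns \cite{cairns} and simply connected by Ho \cite{ho}. The convex case was then settled completely.

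\begin{theorem}[Bloch, Connelly, and Henderson \cite{bch}]
For a triangulation $T$ of a convex polygon $\Omega$ with $k$ interior vertices, $X(\Omega,T)$ is homeomorphic to $\mathbb{R}^{2k}$.
\end{theorem}

Connectedness survives under a weaker assumption on the boundary.

\begin{theorem}[Bing and Starbird \cite{bs}]
Let $T$ be a triangulation of a star-shaped polygon $\Omega$ in which no interior edge joins two boundary vertices. Then $X(\Omega,T)$ is path-connected.
\end{theorem}

Bing and Starbird also found a polygon for which $X(\Omega,T)$ is disconnected. Luo \cite{luo} turned their example into a building block, in which a vertex $P$ steers the two ends of an edge. He stacked such blocks, projected to the horizontal coordinates of the vertices $P$, and showed that the projection misses a point by propagating an upward displacement through the stack. We take all of these ideas from his paper.

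What is new here is the block and the construction of the sphere. In \cite{luo} the sphere comes from maximizing a rational height function, controlling the maximum under several kinds of perturbation of the block, and extending a map inductively over the faces of a cube. We let the vertex $P$ of each block rest directly on the moving edge of the block below, and we work near a single degenerate configuration with integer coordinates. The whole sphere is then given by one formula, which is checked by expanding three determinants. No result quoted above is used in the proof.

\medskip
\noindent\textbf{Organization of this paper.} Section 2 recalls how geodesic triangulations are recognized by signed areas. Section 3 contains the construction and the proof of Theorem \ref{main}. Section 4 records a consequence and two questions.

\section{Geodesic Triangulations and Signed Areas}
For points $p,q,r$ of the plane, put $[p,q,r]=\det(q-p,\,r-p)$. Orient $T$ so that its boundary runs counterclockwise around $\Omega$. Given positions for the vertices, call an oriented face $pqr$ \textit{positive} if $[p,q,r]>0$. The next lemma is standard (see \cite[Theorem 1]{lipman}), and we include the usual proof.

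\begin{lemma}\label{area}
A choice of positions for the interior vertices of $T$ defines a point of $X(\Omega,T)$ if and only if every face is positive.
\end{lemma}

\begin{proof}
Let $\psi:|T|\to\mathbb{R}^2$ be the map that is affine on each face and sends the vertices to their positions. If $\psi$ is a homeomorphism onto $\Omega$, it preserves orientation because it does so on the boundary. So every face is positive.

Conversely, let every face be positive. The number of preimages of a point outside the image of the $1$-skeleton is then the winding number of $\partial\Omega$ about it, which is $1$ inside $\Omega$ and $0$ outside. Hence $\psi(|T|)=\Omega$. The two faces at an interior edge lie on opposite sides of it, and the faces at an interior vertex wind around it at least once, so $\psi$ is open on the interior of $|T|$. Thus interior points go to interior points of $\Omega$. No two of them have the same image, since otherwise a whole open set of points would have two preimages. As $\psi$ is also injective on the boundary and $|T|$ is compact, $\psi$ is a homeomorphism onto $\Omega$.
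\end{proof}

\section{Polygons whose Spaces of Geodesic Triangulations Retract onto Spheres}

\subsection{The building block octagon}
The block is the octagon with counterclockwise boundary
$$P,\ B^+,\ C^+,\ D^+,\ P',\ D^-,\ C^-,\ B^-,$$
shown in Figure \ref{fig}. It has two interior vertices $R^+$ and $R^-$. They are joined to each other, and $R^\pm$ is joined to $P$, $B^\pm$, $C^\pm$, $D^\pm$ and $P'$. This gives ten faces. Six of the vertices are fixed:
$$B^\pm=(\pm2,2),\qquad C^\pm=(\pm3,5),\qquad D^\pm=(\pm2,3).$$
The other four may move, and we write
$$P=(x,y),\qquad P'=(x',1+y'),\qquad R^\pm=\bigl(\pm(1+u^\pm),\,1+v^\pm\bigr).$$
The block is \textit{at rest} when $x,y,x',y',u^\pm,v^\pm$ all vanish.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \s in {1,-1}{
  \fill[gray!20] (0,0)--({2*\s},2)--({3*\s},5)--({2*\s},3)--(0,1)--cycle;}
\foreach \s in {1,-1}{
  \draw ({2*\s},2)--({3*\s},5) ({2*\s},3)--(0,1);
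  \draw[very thick] (0,0)--({2*\s},2) (\s,1)--({3*\s},5) (0,1)--(\s,1);
  \fill ({2*\s},2) circle (2.2pt) ({3*\s},5) circle (2.2pt) ({2*\s},3) circle (2.2pt);}
\foreach \p in {(0,0),(0,1),(1,1),(-1,1)}{\draw[fill=white] \p circle (2.6pt);}
\node[below] at (0,0) {$P$};
\node[above] at (0,1.15) {$P'$};
\node[below right] at (1,1) {$R^+$};
\node[below left] at (-1,1) {$R^-$};
\node[right] at (2,2) {$B^+$};
\node[left] at (-2,2) {$B^-$};
\node[above] at (3,5) {$C^+$};
\node[above] at (-3,5) {$C^-$};
\node[above left] at (2,3) {$D^+$};
\node[above right] at (-2,3) {$D^-$};
\begin{scope}[xshift=7.5cm,scale=0.75]
\foreach \i in {0,1,2}{\foreach \s in {1,-1}{
  \fill[gray!20] (0,\i)--({2*\s},{\i+2})--({3*\s},{\i+5})--({2*\s},{\i+3})--(0,{\i+1})--cycle;}}
\foreach \s in {1,-1}{
  \draw (0,0)--({2*\s},2) (0,3)--({2*\s},5);
  \foreach \i in {0,1,2}{
    \draw ({2*\s},{\i+2})--({3*\s},{\i+5})--({2*\s},{\i+3});}
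  \foreach \i in {1,2}{\draw[dashed] (0,\i)--({2*\s},{\i+2});}}
\fill (0,0) circle (3pt) (0,3) circle (3pt);
\draw[fill=white] (0,1) circle (3.4pt) (0,2) circle (3.4pt);
\node[below] at (0,0) {$P_0$};
\node[above] at (0,3.2) {$P_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: the block at rest, with its five thin faces collapsed onto the heavy segments. Right: the polygon $\Omega_1$, made of three blocks.}
\label{fig}
\end{figure}

The five faces
$$PR^+R^-,\qquad R^\pm B^\pm C^\pm,\qquad R^\pm D^\pm P'$$
are called \textit{thick}. At rest, each of them is positive and has area $1$. The other five faces are called \textit{thin}, and they are degenerate at rest. Their oriented determinants are
\begin{align}
\alpha^\pm&=\pm[P,B^\pm,R^\pm]=2(v^\pm-u^\pm)\pm x(1-v^\pm)-y(1-u^\pm),\label{alpha}\\
\beta^\pm&=\pm[R^\pm,C^\pm,D^\pm]=2u^\pm-v^\pm,\label{beta}\\
\rho&=[R^-,R^+,P']\notag\\
&=(2+u^++u^-)\,y'-v^+(1+u^-+x')-v^-(1+u^+-x').\label{rho}
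\end{align}
We also need the oriented determinant of one pair of thick faces,
\begin{equation}\label{gamma}
\gamma^\pm=\pm[R^\pm,B^\pm,C^\pm]=2-3u^\pm+v^\pm .
\end{equation}

The first lemma says that, along the vertical axis, $P$ pushes $P'$ upward.

\begin{lemma}\label{push}
Suppose that all faces of the block are positive. If $x=x'=0$ and $y\geq0$, then $y'>0$.
\end{lemma}

\begin{proof}
Fix a sign and drop it from the notation. If $v\leq u$, then \eqref{gamma} gives $u<1$, and then \eqref{alpha} gives $2(v-u)>y(1-u)\geq0$, a contradiction. So $v>u$. By \eqref{beta} we have $2u>v>u$, so $u$ and $v$ are positive. This holds for both signs, and \eqref{rho} now gives $y'>0$.
\end{proof}

The second lemma places $R^\pm$ so that all five thin faces have the same determinant $\delta$, up to terms of higher order.

\begin{lemma}\label{open}
Let $x,y,x',y',\delta$ be real numbers with
\begin{equation}\label{step}
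2(y'-y)=5\delta-3x^2-2xx'.
\end{equation}
Put
\begin{equation}\label{place}
a=y-x^2+2\delta,\qquad v^\pm=a\mp x,\qquad u^\pm=\tfrac12(v^\pm+\delta).
\end{equation}
Then
$$\alpha^\pm=\delta\mp ax+yu^\pm,\qquad \beta^\pm=\delta,\qquad \rho=\delta+(a+\delta)(y'-a).$$
\end{lemma}

\begin{proof}
The value of $\beta^\pm$ is immediate. Since $2(v^\pm-u^\pm)=a\mp x-\delta$,
$$\alpha^\pm=(a\mp x-\delta)\pm x(1-a\pm x)-y+yu^\pm=(a+x^2-y-\delta)\mp ax+yu^\pm,$$
and the last bracket equals $\delta$. For $\rho$, use
$$u^++u^-=a+\delta,\quad v^++v^-=2a,\quad v^+-v^-=-2x,\quad v^+u^-+v^-u^+=a^2-x^2+a\delta$$
to get
$$\rho=(2y'-2a+x^2+2xx')+(a+\delta)(y'-a).$$
The first bracket is $2(y'-y)+3x^2+2xx'-4\delta$, which equals $\delta$ by \eqref{step}.
\end{proof}

\subsection{The stack and the idea of the proof}
Fix $n>0$ and put $N=n+2$. For $0\leq i<N$, let block $i$ be the translate of the block by $(0,i)$, and mark its vertices with the subscript $i$. Glue the path $D_i^-P_i'D_i^+$ of block $i$ to the path $B_{i+1}^-P_{i+1}B_{i+1}^+$ of block $i+1$ for $0\le i<N-1$, and write $P_N=P'_{N-1}$. Disks glued in a row along boundary arcs form a disk, so we obtain a triangulated disk $T_n$. Its interior vertices are $P_1,\dots,P_{n+1}$ and all the $R_i^\pm$. We fix the boundary vertices $P_0=(0,0)$ and $P_N=(0,N)$.

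The boundary of $T_n$ now traces the boundary of a region $\Omega_n$, namely the band
$$\{(s,t): |s|\leq2,\ |s|\leq t\leq|s|+N\}$$
with the triangular teeth $B_i^\pm C_i^\pm D_i^\pm$ attached along its two vertical sides. A vertical line with $|s|>2$ meets each tooth in an interval of length less than $1$, if at all. The teeth on one side are vertical translates of each other by integers, so they are disjoint outside the band. Hence $\Omega_n$ is a simple polygon.

Write $P_i=(x_i,\,i+y_i)$. The variables $(x,y,x',y')$ of block $i$ are then $(x_i,y_i,x_{i+1},y_{i+1})$, and
$$x_0=y_0=x_N=y_N=0.$$

Here is the idea. If all the $P_i$ lie on the vertical axis, each pushes the next one upward, and the last one has nowhere to go. If $P_i$ moves sideways, the edge $R_i^-R_i^+$ can tilt and sink. By \eqref{step}, block $i$ gains room $3x_i^2+2x_ix_{i+1}$ in this way, to second order. The total gain is a positive definite form in $x_1,\dots,x_{n+1}$, and we share it equally among the $5N$ thin faces. Correcting a first-order motion at second order in this way is familiar from the rigidity theory of tensegrity frameworks \cite{cw}.

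\subsection{Proof of Theorem \ref{main}}
Let $X=X(\Omega_n,T_n)$. Define a continuous map
$$\Phi:X\to\mathbb{R}^{n+1},\qquad \Phi=(x_1,\dots,x_{n+1}),$$
and let $S_\epsilon$ be the sphere of radius $\epsilon$ about the origin of $\mathbb{R}^{n+1}$.

\begin{proposition}\label{prop}
The map $\Phi$ never vanishes. For all sufficiently small $\epsilon>0$ there is a continuous map $\sigma:S_\epsilon\to X$ such that $\Phi(\sigma(\mathbf{x}))=\mathbf{x}$ for all $\mathbf{x}\in S_\epsilon$.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ vanishes at a point of $X$. All faces are positive there by Lemma \ref{area}. Starting from $y_0=0$, Lemma \ref{push} gives $y_1>0,\dots,y_N>0$ in turn. This contradicts $y_N=0$.

Now let $\mathbf{x}=(x_1,\dots,x_{n+1})\in S_\epsilon$, with $x_0=x_N=0$ as before. Put
$$q_i=3x_i^2+2x_ix_{i+1},\qquad \delta=\frac1{5N}\sum_{i=0}^{N-1}q_i,\qquad y_i=\frac12\sum_{j=0}^{i-1}(5\delta-q_j).$$
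Then $y_0=y_N=0$, and \eqref{step} holds in every block. Moreover,
\begin{equation}\label{definite}
5N\delta=\sum_{i=1}^{n+1}x_i^2+\sum_{i=0}^{N-1}(x_i+x_{i+1})^2\geq\epsilon^2 .
\end{equation}
Place $P_i$ at $(x_i,\,i+y_i)$, and place $R_i^\pm$ by \eqref{place} in each block. Call this configuration $\sigma(\mathbf{x})$. Its coordinates are polynomials of degree at most two in $\mathbf{x}$.

As $\epsilon\to0$, uniformly on $S_\epsilon$, the numbers $\delta,y_i,a_i$ are $O(\epsilon^2)$ and the numbers $x_i,u_i^\pm,v_i^\pm$ are $O(\epsilon)$. So every block tends to its rest position, and the thick faces are positive for small $\epsilon$. By Lemma \ref{open}, every thin face has oriented determinant $\delta+O(\epsilon^3)$, which is positive for small $\epsilon$ by \eqref{definite}. Hence $\sigma(\mathbf{x})\in X$ by Lemma \ref{area}, and $\Phi(\sigma(\mathbf{x}))=\mathbf{x}$ by construction.
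\end{proof}

In particular $X$ is not empty, so $T_n$ is realized as a triangulation of $\Omega_n$. By Proposition \ref{prop}, the composition
$$S_\epsilon\xrightarrow{\ \sigma\ }X\xrightarrow{\ \epsilon\Phi/|\Phi|\ }S_\epsilon$$
is defined and is the identity. Thus $X$ retracts onto the embedded $n$-sphere $\sigma(S_\epsilon)$. For any base point on this sphere, $\sigma$ maps $\pi_n(S_\epsilon)\cong\mathbb{Z}$ injectively into $\pi_n(X)$. This proves Theorem \ref{main}. \qed

\section{Further Work}
The retraction embeds $\pi_k(S^n)$ in $\pi_k(X(\Omega_n,T_n))$ for every $k\geq1$. Ivanov, Mikhailov, and Wu \cite{imw} proved that $\pi_k(S^2)\neq0$ for all $k\geq2$. Hence the single $20$-gon $\Omega_2$ has $\pi_k(X(\Omega_2,T_2))\neq0$ for all $k\geq2$.

We have not determined whether $X(\Omega_n,T_n)$ is homotopy equivalent to $S^n$. Luo \cite{luo} asked, more generally, whether every finite complex has the homotopy type of some $X(\Omega,T)$. One approach would be to find out which polynomial inequalities can take the place of \eqref{definite} when the blocks are varied.

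\end{document}
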